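\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp continuous Burns--Krantz theorem\\ on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Shoikhet's continuous form of the Burns--Krantz theorem, and his
criterion for semigroups of linear fractional transformations, from the disk
to all bounded domains in Hilbert space with an interior ball at a boundary
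point. Suppose that a generator, or the deviation of a self-mapping from the
identity, is of third order at this point. Then its normal cubic coefficient
exists and is a nonnegative real number, and this one number bounds the whole
mapping. The constant in the bound is best possible. In a Kor\'anyi region the
tangential components need only vanish to order $5/2$, and this exponent is
also best possible.
\end{abstract}

Throughout, $\Delta$ is the unit disk, $\Pi$ is the right half-plane, $I$ is
the identity, and $Hol(D,E)$ is the set of holomorphic mappings of $D$ into
$E$. Let $\Omega$ be a domain in a complex Hilbert space $\Hs$.\medskip

$\bullet$ A mapping $f\in Hol(\Omega,\Hs)$ is a \textbf{generator}, written
$f\in\G(\Omega)$, if the problem $\partial_tF_t(z)=-f(F_t(z))$, $F_0(z)=z$,
has a solution in $\Omega$ for all $t\ge0$ and $z\in\Omega$. The solutions
form a semigroup $S=\{F_t\}_{t\ge0}\subset Hol(\Omega,\Omega)$.\medskip

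Burns and Krantz \cite{BK} proved that the only $F\in Hol(\Delta,\Delta)$ with
$F(z)=z+o(|z-1|^3)$ as $z\to1$ is the identity. Shoikhet \cite{S} found a
stable version of this fact, analogous to Harris's form of the Schwarz Lemma
\cite{Ha}, and used it to recognize linear fractional transformations (LFT's).
His main result can be put as follows.\medskip

$\blacklozenge$ \textit{Let $f\in\G(\Delta)$ have the angular expansion
$f(z)=g(z)+\mu(z-1)^3+o(|z-1|^3)$, where $\deg g\le2$ and $g(1)=0$. Then $S$
consists of LFT's if and only if $f-g\in\G(\Delta)$ and $\mu=0$. The condition
$f-g\in\G(\Delta)$ alone implies that $\mu\ge0$ and}
\begin{equation}\label{disk}
\frac{|f(z)-g(z)|}{1-|z|^2}\le 2\mu\left(\frac{|1-z|^2}{1-|z|^2}\right)^2 .
\end{equation}
(In \cite{S} the condition on $f-g$ is written as an inequality equivalent to
$\Re q\ge0$, where $f-g=-(1-z)^2q$. Estimate (\ref{disk}) is what the argument
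given there, Julia's Lemma for $1/q$, yields; the printed formula lacks a
factor.)

In several variables, Burns and Krantz treated strongly pseudoconvex domains;
see also \cite{BZZ}. Huang \cite{Hu} and Zimmer \cite{Zi} treated convex
domains, with exponents larger than $3$. Generators on the Hilbert ball were
studied in \cite{ELRS}. Bracci and Shoikhet \cite{BS} gave a criterion
involving just one third derivative for generators on the ball of $\C^n$ that
are $C^3$ at the boundary point. Recently Lou, Qiao, Wang and Zhong reached
the exponent $3$, first for convex domains by a quantitative Cartan theorem
\cite{L1}, and then in general \cite[Theorem 1.1(ii)]{L2}:\medskip

$\blacklozenge$ \textit{Let $\tau$ be a Dini-smooth boundary point of a bounded
domain $\Omega\subset\C^n$. If $F\in Hol(\Omega,\Omega)$ and
$F(z)=z+o(\|z-\tau\|^3)$ in a nontangential region, then $F=I$.}\medskip

Here the entire cubic term, a vector-valued polynomial in $n$ variables, has
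to vanish. Comparison with (\ref{disk}) raises a question.\medskip

$\diamondsuit$ \textbf{On a general bounded domain, is there still one real
number that measures the distance from $F$ to the identity? If so, what is the
exact analog of (\ref{disk})?}\medskip

We answer this with no convexity or pseudoconvexity assumption. Write
$\Hs=\C\oplus\mathcal Y$, $z=(z_1,\tilde z)$, $f=(f_1,\tilde f)$ and
$\tau=(1,0)$, and let $\B$ be the unit ball of $\Hs$. Except in
Theorem~\ref{dini} and in the lemmata, we assume that
\[
\Omega\ \text{is bounded},\qquad \B\subset\Omega,\qquad\tau\in\partial\Omega .
\]
A similarity brings any boundary point with an interior ball to this position.

\begin{definition}
Let $0<\delta_k\le\rho_k$ and $\rho_k^2/\delta_k\to0$. For $0<\eta<1$ consider
the boxes
\[
B_k(\eta)=\{z:\ |z_1-(1-\delta_k)|<\eta\delta_k,\ \|\tilde z\|<\eta\rho_k\},
\]
which lie in $\B$ for large $k$. We call $f\in Hol(\Omega,\Hs)$
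\textbf{cubically bounded} at $\tau$ if, for some such sequence of boxes,
\[
\sup_{B_k(\eta)}|f_1|=O(\delta_k^3),\qquad
\sup_{B_k(\eta)}\|\tilde f\|=O(\delta_k^2\rho_k).
\]
\end{definition}

By a \textbf{cone} we mean a set $\{\|z-\tau\|<A(1-\|z\|)\}$ with $A>1$. If
$f(z)=O(\|z-\tau\|^3)$ in one cone, then $f$ is cubically bounded, with
$\rho_k=\delta_k$ and any sequence $\delta_k\to0$. Our main result is the
following.

\begin{theorem}\label{main}
Let either $f=I-F$ with $F\in Hol(\Omega,\Omega)$, or $f\in\G(\Omega)$.
Suppose that $f$ is cubically bounded at $\tau$.

(i) There is a real number $\mu=\mu(f)\ge0$, independent of the boxes, such
that for every $\eta'<\eta$
\[
\lim_{k\to\infty}\ \sup_{z\in B_k(\eta')}
\left|\frac{f_1(z)}{(z_1-1)^3}-\mu\right|=0 .
\]

(ii) If $f=I-F$, then for all $h\in Hol(\Omega,\Delta)$ and $z\in\B$
\begin{equation}\label{sharp}
\frac{|h(z)-h(F(z))|}{1-|h(z)|^2}\le
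4\mu\left(\frac{|1-z_1|^2}{1-\|z\|^2}\right)^2 .
\end{equation}
If $f\in\G(\Omega)$, the same inequality holds with the numerator
$|dh_z(f(z))|$.

(iii) There is a locally bounded function $K$, depending only on $\Omega$,
such that
\[
\|f(z)\|\le\mu K(z),\qquad z\in\Omega .
\]
In particular, $f\equiv0$ if and only if $\mu=0$.
\end{theorem}

For a generator, (ii) bounds the Carath\'eodory length of $f(z)$, just as
(\ref{disk}) does. The constant has doubled, and this is unavoidable: by
Example~\ref{ex1}, in each dimension greater than one \textbf{no constant
smaller than $4$ works for all $\Omega$}. The freedom in $\rho_k$ also lowers
the order of contact needed for rigidity.

\begin{corollary}\label{five}
Let $f=I-F$ with $F\in Hol(\Omega,\Omega)$, or $f\in\G(\Omega)$. Suppose that
\[
f_1(z)=O(|1-z_1|^3),\qquad \tilde f(z)=o(|1-z_1|^{5/2})
\]
as $z\to\tau$ in the Kor\'anyi region $\Gamma=\{|1-z_1|<1-\|z\|^2\}$. Then $f$
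is cubically bounded and $\mu(f)=\lim_{r\to1^-}f_1(r\tau)/(r-1)^3$. If this
limit is zero, then $f\equiv0$.
\end{corollary}

By Example~\ref{ex2}, \textbf{the exponent $5/2$ cannot be lowered}, even when
$f_1\equiv0$.

We turn to LFT's. On $\C^n$ these are the mappings
$z\mapsto(Az+a)/(\langle z,b\rangle+d)$.

\begin{theorem}\label{lft}
Let $\Hs=\C^n$ and $f\in\G(\Omega)$. Suppose that in some cone
\[
f(z)=g(z)+Q(z-\tau)+o(\|z-\tau\|^3),
\]
where $g$ is a polynomial of degree at most $2$ and $Q$ is a homogeneous cubic
polynomial. Let $\mu$ be the coefficient of $z_1^3$ in $Q_1(z)$. Then $f$
generates a semigroup of LFT's if and only if

(i) the homogeneous quadratic part of $g$ has the form $\langle z,b\rangle z$;

(ii) $f-g\in\G(\Omega)$;

(iii) $\Re\mu\le0$.

\noindent Condition (ii) alone implies that $\mu\ge0$ and $\|f-g\|\le\mu K$ on
$\Omega$.
\end{theorem}

For $\Omega=\Delta$ condition (i) is void, and we recover Shoikhet's
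criterion. The version for a single mapping reads as follows.

\begin{corollary}\label{maps}
Let $G$ be biholomorphic on a neighborhood of $\Omega\cup\{\tau\}$. Let
$F\in Hol(\Omega,\Hs)$ satisfy $F(z)-G(z)=O(\|z-\tau\|^3)$ in a cone. Then
$F=G$ if and only if $F(\Omega)\subset G(\Omega)$ and
\[
\liminf_{r\to1^-}\ \Re
\frac{\langle (dG_\tau)^{-1}(G(r\tau)-F(r\tau)),\tau\rangle}{(r-1)^3}\le0 .
\]
\end{corollary}

If $F$ is a self-mapping of $\Delta$ with $F(1)=1$ and three angular
derivatives at $1$, take for $G$ the LFT with the same $2$-jet. The quotient
then tends to $-S_F(1)/6$, where $S_F$ is the Schwarzian derivative, and we
obtain the horocycle criterion of \cite{S}.

The interior ball can be replaced by a Dini condition.

\begin{theorem}\label{dini}
Let $\Omega\subset\Hs$ be a bounded domain containing the set
\[
D=\{z:\ \|z-\tau\|<r_0,\ \ \Re(1-z_1)>\|z-\tau\|\,\omega(\|z-\tau\|)\},
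\]
where $\omega\ge0$ is nondecreasing and $\int_0^{r_0}\omega(r)\,dr/r<\infty$.
Let $f=I-F$ with $F\in Hol(\Omega,\Omega)$, or $f\in\G(\Omega)$. If $f$ is
cubically bounded with $\rho_k=\delta_k$, then assertions (i) and (iii) of
Theorem~\ref{main} hold.
\end{theorem}

This contains the theorem of \cite{L2} quoted above: $o$ is weakened to $O$,
and only one real number has to vanish. That paper also treats corners and
certain unbounded domains, which we do not consider.

For the examples and the proofs we use the Siegel domain
\[
\Sg=\{(u,v)\in\C\oplus\mathcal Y:\ p(u,v):=\Re u-\|v\|^2>0\}
\]
and the Cayley transform of $\Sg$ onto $\B$:
\begin{equation}\label{cayley}
z=\tau+\frac2{u+1}(-1,v),\qquad p(u,v)=\frac{1-\|z\|^2}{|1-z_1|^2}.
\end{equation}
Both examples are in $\C^2$. For higher dimensions, multiply the domain by a
unit ball on which the semigroup acts trivially.

\begin{example}\label{ex1}\rm
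Fix $\eps>0$ and use the coordinates $X=u+\eps$, $Y=(1+\eps v)/X$ on
$\Pi\times\C$. The system $\dot X=1/X$, $\dot Y=-2Y/X^2$ defines there the
semigroup of injective mappings
\[
(X,Y)\mapsto\left(\sqrt{X^2+2t},\ \frac{X^2Y}{X^2+2t}\right).
\]
Let $\Omega\supset\B$ be the union of the images of $\Sg$ for $t\ge0$, written
in the coordinates $z$ of (\ref{cayley}). It is an invariant domain on which
$|z_1|<1$. The orbit of $(u,v)\in\Sg$ has $Y$-coordinate $(1+\eps v)J$, where
\[
J=\frac12\left(\frac1{X+i\sqrt{2t}}+\frac1{X-i\sqrt{2t}}\right),\qquad
\Re J>0,\quad |J|\le\frac1{\Re X}.
\]
Since $|v|^2<\Re X$ and $\Re X>\eps$, we have $|Y|\le\eps^{-1}+\sqrt\eps$ and
$\Re Y>-\sqrt\eps$ on $\Omega$. Hence $z_2=2(XY-1)/(\eps(u+1))$ is bounded,
and so is $\Omega$.

From $\dot u=1/X$ and $\dot v=-(v+\eps^{-1})/X^2$ we see that the generator
$f$ is $O(\|z-\tau\|^3)$ in cones and that $\mu(f)=1/4$. Take
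$h=(Y+\sqrt\eps-1)/(Y+\sqrt\eps+1)$. At $z=0$, that is, at $(u,v)=(1,0)$,
\[
\frac{|dh_0(f(0))|}{1-|h(0)|^2}=\frac{|\dot Y|}{2(\Re Y+\sqrt\eps)}
=\frac{(1+\eps)^{-3}}{(1+\eps)^{-1}+\sqrt\eps}\longrightarrow1=4\mu(f)
\qquad(\eps\to0).
\]
So the constant $4$ is sharp for generators. Since $\mu(I-F_t)=t/4$, letting
$t\to0$ shows that it is sharp for self-mappings too.
\end{example}

\begin{example}\label{ex2}\rm
Let $0<\beta<2$ and $\Sigma=\C\setminus(-\infty,0]$. Embed $\Delta\times\Sigma$
in $\C^2$ by $(z_1,w)\mapsto(z_1,z_2)$, where
\[
z_2=A(1-z_1)^{1/2}\,\frac{W-1}{W+1},\qquad W=w^{1/4}(1-z_1)^{\beta/4}.
\]
As $\Re W>0$, the image $\Omega$ is bounded. On $\B$ we have
$|z_2|^2<2|1-z_1|$. So, if $A$ is large, the value of $W$ determined by
$z\in\B$ satisfies $|W-1|<1/2$ and $|\arg W|<(2-\beta)\pi/8$. Therefore
$\B\subset\Omega$. The translations $w\mapsto w+t$ give a nontrivial semigroup
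on $\Omega$ with
\[
f_1\equiv0,\qquad f_2(z)=-\frac{A(1-z_1)^{\beta+1/2}}{2W^3(W+1)^2}.
\]
Thus $f=O(|1-z_1|^{\beta+1/2})$ on all of $\B$. The same holds for $I-F_t$,
because near $\tau$ the mapping $F_t$ multiplies $W$ by
$(1+t(1-z_1)^\beta W^{-4})^{1/4}$. The exponent $\beta+1/2$ can be taken
arbitrarily close to $5/2$.
\end{example}

The proofs rest on five lemmata. We exponentiate the operator
$h\mapsto h\circ F-h$ and look for the largest parabolic region of complex
time in which the exponential does not exceed the norm of $h$. The width of
this region turns out to determine $\mu$ exactly.

Several ingredients have precedents. Semicomplete fields were studied in
complex time in \cite{AFR}. The estimate for iterated differences in
Lemma~\ref{start} is the one used in \cite[Lemma 2.1]{L2}, where quadratic
times also occur. Lemma~\ref{prop} is modeled on the propagation of
holomorphic extendability along complex curves \cite{HT}. Lemma~\ref{zer} is a
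difference analog of Zerner's theorem on extension across noncharacteristic
hypersurfaces \cite{Ze}. None of these results is assumed below.

Let $\Omega$ be a bounded domain, let $\Psi$ map $\Sg$ biholomorphically onto
an open subset of $\Omega$, and let $F\in Hol(\Omega,\Omega)$. On
$H^\infty(\Omega)$ define $Th=h\circ F-h$. From now on $h$ ranges over the
closed unit ball of $H^\infty(\Omega)$. Put
\[
E_h(t,\xi)=(e^{tT}h)(\Psi(\xi)),\qquad t\in\C,\ \xi\in\Sg .
\]
Composition with $F$ has norm one, so $\|e^{tT}\|\le e^{|t|-\Re t}$. That is,
\begin{equation}\label{basic}
\|e^{s^2T}\|\le\exp\left(2(\Im s)^2\right),\qquad s\in\C .
\end{equation}

$\bullet$ A number $c\ge0$ is \textbf{admissible} if $|E_h(s^2,\xi)|\le1$ for
all $h$ whenever $|\Im s|\le c\,p(\xi)$.\medskip

By (\ref{basic}) and continuity, the admissible numbers form a closed interval
containing $0$. Let $c_*\in[0,\infty]$ be their supremum.

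The domain $\Sg$ is the union of the slices $\varphi_v(u)=(u+\|v\|^2,v)$,
$u\in\Pi$, and $p(\varphi_v(u))=\Re u$. We use the Phragm\'en--Lindel\"of
principle in its simplest form: for a bounded holomorphic function on a
half-plane or a strip, a bound valid at all finite boundary points is valid
inside.

\begin{lemma}\label{growth}
If $c>0$ is admissible and $|\Im s|\ge c\,p(\xi)$, then
\[
|E_h(s^2,\xi)|\le\exp\left(2(|\Im s|-c\,p(\xi))^2\right).
\]
\end{lemma}

\textit{Proof.} We may assume $\Im s>0$. Let $\xi=\varphi_v(u_0)$,
$0<\kappa<c$ and $s_0=s-i\kappa u_0$. The function
$E_h((s_0+i\kappa u)^2,\varphi_v(u))$ is bounded on $\Pi$: use admissibility
for large $\Re u$ and (\ref{basic}) elsewhere. By (\ref{basic}) its boundary
values are at most $\exp(2(\Im s_0)^2)$ in modulus. Evaluate at $u_0$ and let
$\kappa\to c$. $\blacksquare$

\begin{lemma}\label{schwarz}
If $c>0$ is admissible, $h\in Hol(\Omega,\Delta)$ and $z=\Psi(\xi)$, then
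\[
|Th(z)|\le\frac{1-|h(z)|^2}{2c^2p(\xi)^2}.
\]
Moreover, $\|F(z)-z\|\le K(z)/(8c^2)$ for all $z\in\Omega$, where $K$ is
locally bounded and depends only on $\Omega$ and $\Psi$.
\end{lemma}

\textit{Proof.} Let $\xi=\varphi_v(u_0)$, $x=\Re u_0=p(\xi)$ and
$\hat h=h\circ\Psi\circ\varphi_v$. For $\zeta\in\Delta$ put
\[
u=u_0+\frac{2x\zeta^2}{1-\zeta^2},\qquad s=\frac{2icx\zeta}{1-\zeta^2}.
\]
Then $c\Re u\pm\Im s=cx\Re\frac{1\pm\zeta}{1\mp\zeta}>0$. Hence
$E_h(s^2,\varphi_v(u))$ is a holomorphic function of $\zeta^2\in\Delta$,
bounded by $1$ and equal to $h(z)$ at the origin. The Schwarz--Pick Lemma,
applied to this function and to $\hat h$, gives
\[
|2x\hat h'(u_0)-4c^2x^2\,Th(z)|\le1-|h(z)|^2,\qquad
|2x\hat h'(u_0)|\le1-|h(z)|^2 .
\]
The first assertion follows.

Say that a subset of $\Omega$ has width $\sigma>0$ if $|e^{s^2T}h|\le1$ on it
for all $h$ and all $s$ with $|\Im s|\le c\sigma$. A fixed small ball about
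$\Psi(1,0)$ has width $1/2$. Suppose that $\{\|z-a\|\le r\}$ has width
$\sigma$ and that $\{\|z-a\|<R\}\subset\Omega$, where $r<R$. For a unit vector
$y$, real $s_0$ and $\sigma'\in[-\sigma,\sigma]$, consider
\[
w\mapsto(e^{s^2T}h)(a+R\,e^{-w}y),\qquad s=s_0+\frac{ic\sigma'w}{\log(R/r)},
\]
on the strip $0<\Re w<\log(R/r)$. This function is bounded, and its boundary
values have modulus at most $1$. So for $r<R'<R$ the ball $\{\|z-a\|\le R'\}$
has width $\sigma\log(R/R')/\log(R/r)$.

Along a chain of balls we find that every point of $\Omega$ has a neighborhood
of some width $\sigma$ independent of $F$ and $c$. There Cauchy's estimate on
the disk $|t|\le(c\sigma)^2$ gives $|Th|\le(c\sigma)^{-2}$. It remains to take
$h=\langle\,\cdot-z,y\rangle/\mathrm{diam}\,\Omega$ with $\|y\|=1$.
$\blacksquare$\medskip

The next three lemmata concern a sequence of rescalings. Suppose that
\[
\Lambda_k(u,v)=(\lambda_ku,\ell_kv),\qquad\lambda_k\to+\infty,\quad
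\ell_k\ge1,\quad\ell_k^2/\lambda_k\to0,
\]
and put $\Psi_k=\Psi\circ\Lambda_k$. Suppose also that there are constants
$R>0$, $M\ge1$ and points $b_k=(\alpha_k,w_k)$ with $|\alpha_k|=1$,
$\|b_k\|\le M$, with the following property. On the ball
$V_k=\{b=(u,v):\|b-b_k\|<2R\}$ the mapping
$\Phi_k=\Psi_k^{-1}\circ F\circ\Psi_k$ is defined, and
\begin{equation}\label{setting}
\Re u>R,\qquad\|\Phi_k(b)-b\|\le M/\nu,\qquad\text{where }\nu=\lambda_k^2 .
\end{equation}
Let $q_k(b)$ be the first coordinate of $\nu(\Phi_k(b)-b)$. The function
$H_k(t,b)=E_h(\nu t,\Lambda_kb)$ satisfies
\begin{equation}\label{pde}
\partial_tH_k(t,b)=\nu\left[H_k(t,\Phi_k(b))-H_k(t,b)\right],\qquad b\in V_k,
\end{equation}
and so do all its derivatives in $t$.

\begin{lemma}\label{prop}
Let $c\ge0$ be admissible. Suppose that there is $\varrho>0$ such that, for
infinitely many $k$ and all $h$,
\begin{equation}\label{bump}
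|H_k(s^2,b)|\le2\quad\text{whenever}\quad b=(u,v),\ \ \|b-b_k\|\le\varrho,\ \
|s-icu|\le\varrho .
\end{equation}
Then $c<c_*$.
\end{lemma}

\textit{Proof.} We may assume $\varrho\le R$. Put $r=\varrho/(2M)$ and
$\eps=\varrho rR/2$. We show that $c+\eps$ is admissible. Fix $h$,
$v\in\mathcal Y$ and a real $s_0$. Set
\[
\theta_k=\ell_k/\sqrt{\lambda_k}\to0,\qquad
\sigma_k=(1+\theta_k^{-1})M^2\ell_k^2=o(\lambda_k).
\]
On the domain $D_k=\{\zeta:\Re\zeta>0,\ |\zeta|<1,\ |\zeta-\alpha_k|>r\}$
define
\begin{align*}
\xi_k(\zeta)&=\Bigl(\lambda_k\zeta+(1+\theta_k)\|v\|^2
+\sigma_k(2\zeta-\zeta^2),\ \
e^{-\sqrt{\lambda_k}\,\zeta}v+\frac{\ell_k\zeta}{\alpha_k}w_k\Bigr),\\
s_k(\zeta)&=s_0+i\lambda_k\bigl(c\zeta+\eps\gamma_k(\zeta)\bigr),\qquad
\gamma_k(\zeta)=\frac{\zeta}{(1-\overline{\alpha_k}\zeta)(1+\alpha_k\zeta)} .
\end{align*}
The squared norm of the second coordinate of $\xi_k$ is at most
$(1+\theta_k)\|v\|^2+\sigma_k|\zeta|^2$. Also
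$|\zeta|^2\le\Re(2\zeta-\zeta^2)$ when $0\le\Re\zeta\le1$. Therefore
$p(\xi_k(\zeta))\ge\lambda_k\Re\zeta$, and $G_k=E_h(s_k^2,\xi_k)$ is
holomorphic on $D_k$.

We estimate $G_k$ on the three parts of $\partial D_k$. Since
$1/\gamma_k=\zeta^{-1}-\zeta+2i\Im\alpha_k$, the function $\gamma_k$ is purely
imaginary on the imaginary axis and on the unit circle. At the imaginary axis
$\Im s_k\to0$, so $\limsup|G_k|\le1$ by (\ref{basic}). On the unit circle
$\Im s_k=c\lambda_k\Re\zeta$, so $|G_k|\le1$ by admissibility. On the arc
$|\zeta-\alpha_k|=r$ we have $\Re\zeta>R$ and $|\gamma_k|\le1/(rR)$. Thus,
uniformly on this arc,
\[
\Lambda_k^{-1}\xi_k(\zeta)=\frac{\zeta}{\alpha_k}b_k+o(1),\qquad
\left|\frac{s_k(\zeta)}{\lambda_k}-ic\zeta\right|\le\frac\varrho2+o(1).
\]
As $\|(\zeta/\alpha_k)b_k-b_k\|\le\varrho/2$, hypothesis (\ref{bump}) gives
$|G_k|\le2$ on the arc for infinitely many $k$. For these $k$ the maximum
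principle gives $|G_k|\le2$ on $D_k$.

Now fix $u\in\Pi$ and take $\zeta=u/\lambda_k$. Then
$\xi_k(\zeta)\to\varphi_v(u)$ and $s_k(\zeta)\to s_0+i(c+\eps)u$. Hence
\[
\left|E_h\bigl((s_0+i(c+\eps)u)^2,\varphi_v(u)\bigr)\right|\le2,\qquad u\in\Pi .
\]
By (\ref{basic}) and the Phragm\'en--Lindel\"of principle, the bound $2$
improves to $1$. Since $v$ and $s_0$ are arbitrary, $|E_h(s^2,\xi)|\le1$ on the
lines $\Im s=\pm(c+\eps)p(\xi)$ for every $\xi\in\Sg$. The same principle
gives this bound between the lines. $\blacksquare$\medskip

We shall use two consequences of the Schwarz Lemma. If $g$ is holomorphic,
$|g|\le C$ on the ball of radius $d$ about $x$, and $\|w\|<d$, then
\begin{equation}\label{diff}
\begin{split}
|g(x+w)-g(x)|&\le2C\|w\|/d,\\
|g(x+w)-g(x)-dg_x(w)|&\le3C\|w\|^2/d^2 .
\end{split}
\end{equation}

\begin{lemma}\label{start}
Under assumption (\ref{setting}), $c_*>0$.
\end{lemma}

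\textit{Proof.} We claim that $|\partial_t^jH_k(0,b)|\le(2Mj/R)^j$ for $j\ge1$
and $\|b-b_k\|<R$. If $j<R\nu/M$, apply (\ref{pde}) and (\ref{diff}) $j$
times, reducing the radius of the ball by $d=R/j$ each time. If $j\ge R\nu/M$,
use the bound $(2\nu)^j$, which follows from $\|T\|\le2$.

Since $j^j\le e^jj!$, Taylor's series gives $|H_k(t,b)|\le2$ for
$|t|\le R/(4eM)$. So Lemma~\ref{prop} applies with $c=0$. $\blacksquare$

\begin{lemma}\label{zer}
Under assumption (\ref{setting}), if $c_*<\infty$, then
$\alpha_kq_k(b_k)\to1/(2c_*^2)$.
\end{lemma}

\textit{Proof.} Write $c=c_*>0$ and suppose that the assertion fails. We shall
verify (\ref{bump}), which contradicts Lemma~\ref{prop}.

The $q_k$ are holomorphic and bounded by $M$ on $V_k$. After passing to a
subsequence and decreasing $R$, we therefore have $\sigma>0$ such that
\begin{equation}\label{nonchar}
|1-2c^2(u-y)q_k(b)|\ge\sigma,\qquad\tfrac12\le|u-y|\le2
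\end{equation}
for all $b=(u,v)\in V_k$ and all complex $y$ with $|y|<R$. Put $A=12c^2$.
Choose first $\theta\in(0,1/(2M))$ and then $r\in(0,R/3)$ so small that
\begin{equation}\label{choice}
\frac1\sigma\left(\frac{2Mr}R+12M^2\theta\right)\le\frac1{2eA},\qquad
2(96c)^2r\le\theta\log2 .
\end{equation}
These numbers do not depend on $k$ or $h$. Define
\[
Z_j(y,b)=(\partial_t^jH_k)\bigl(-c^2(u-y)^2,b\bigr).
\]
If $s=ic(u-y)$, $b\in V_k$ and $|y-2r|<r$, then $0<\Im s<c(\Re u-r)$. On the
other hand, $p(\Lambda_kb)/\lambda_k=\Re u-o(1)$ uniformly on $V_k$. So for
large $k$ we have, on this set of $(y,b)$,
\begin{equation}\label{inside}
|\Im(\lambda_ks)|\le c\,p(\Lambda_kb),\qquad\text{and hence}\quad
|Z_0(y,b)|\le1 .
\end{equation}
We claim that for these $k$
\begin{equation}\label{claim}
|Z_J(2r,b)|\le J!\,(2Ar)^{-J},\qquad J\ge0,\quad\|b-b_k\|<R .
\end{equation}
For $J=0$ this is (\ref{inside}).

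\textit{The case $1\le J\le\theta\nu r$.} Write $q=q_k(b)$. The first
coordinate of $\Phi_k(b)$ is $u+q/\nu$. So (\ref{pde}) and the chain rule give
\[
Z_{j+1}(y,b)=\nu\bigl[Z_j(y+q/\nu,\Phi_k(b))-Z_j(y,b)\bigr],\qquad
\partial_yZ_j=2c^2(u-y)Z_{j+1}.
\]
Consequently
\begin{multline}\label{split}
\bigl(1-2c^2(u-y)q\bigr)Z_{j+1}(y,b)
=\nu\bigl[Z_j(y+q/\nu,\Phi_k(b))-Z_j(y+q/\nu,b)\bigr]\\
+\nu\bigl[Z_j(y+q/\nu,b)-Z_j(y,b)-(q/\nu)\,\partial_yZ_j(y,b)\bigr].
\end{multline}
Let $d=r/(2J)$ and $d'=R/J$, so that $M/\nu<d<d'$. For $0\le j\le J$ let $C_j$
be the supremum of $|Z_j|$ over the set $|y-2r|<r-jd$, $\|b-b_k\|<2R-jd'$.
Then $C_0\le1$. Apply the two inequalities (\ref{diff}) to the two brackets in
(\ref{split}). With (\ref{nonchar}) and (\ref{choice}) this yields
\[
C_{j+1}\le\frac1\sigma\left(\frac{2MJ}R+\frac{12M^2J^2}{\nu r^2}\right)C_j
\le\frac J{2eAr}\,C_j .
\]
Thus $C_J\le(J/e)^J(2Ar)^{-J}$, which implies (\ref{claim}).

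\textit{The case $J>\theta\nu r$.} Let $s_1=ic(u-2r)$. Every $t$ with
$|t-s_1^2|\le4Ar$ has a square root $s$ with $|s+s_1|\ge|s_1|\ge c/2$, and
hence with $|s-s_1|\le96cr$. By (\ref{inside}), Lemma~\ref{growth} and
(\ref{choice}),
\[
|H_k(t,b)|\le\exp\bigl(2\nu(96cr)^2\bigr)\le2^{\theta\nu r}\le2^J .
\]
Cauchy's estimate on this disk gives (\ref{claim}).

Summing Taylor's series at $s_1^2$, we get $|H_k(t,b)|\le2$ for
$|t-s_1^2|\le Ar$ and $\|b-b_k\|<R$. If $s=ic(u-y)$ with $|y|\le r$, then
$|s^2-s_1^2|\le c^2\cdot3r\cdot4=Ar$. So (\ref{bump}) holds with
$\varrho=\min(R/2,cr)$. $\blacksquare$\bigskip

We can now prove the theorems.\medskip

\textbf{Proof of Theorems \ref{main} and \ref{dini}.}
\textit{Step 1. The embedding.} We use a mapping of the form
\begin{equation}\label{embed}
\Psi(u,v)=\tau+\frac2{U(u)}\bigl(-1,N(u)v\bigr)
\end{equation}
with the following two properties.

(a) $U$ is univalent and zero-free on $\Pi$, and $U(u)/u\to1$, $U'(u)\to1$ as
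$u\to\infty$.

(b) $N$ is holomorphic on $\Pi$ and positive on $(0,\infty)$. The functions
$N(\lambda u)/N(\lambda)$ and their reciprocals are locally bounded on $\Pi$,
uniformly in $\lambda\ge1$.

For Theorem~\ref{main} take $U=u+1$ and $N=1$, so that $\Psi$ is the Cayley
transform (\ref{cayley}).

For Theorem~\ref{dini}, decrease $r_0$ and extend $\omega$ by a constant to
$(0,\infty)$. The Dini condition gives $\sum_j\omega(m2^{-j})<\infty$ for
every $m>0$. So there is a nondecreasing sequence $1\le m_j\to\infty$ for
which the numbers $\eps_j=8m_j\,\omega(8m_j2^{-j})$ have a finite sum. On
$\Pi$ put
\[
W(u)=u+32\sum_{j\ge0}\eps_j\frac{2^ju}{u+2^j},\qquad
L(u)=1+\sum_{i\ge1}\frac u{u+2^{j_i}},
\]
where $j_1<j_2<\dots$ are positive integers. By dominated convergence,
$W(u)/u\to1$ and $W'(u)\to1$ as $u\to\infty$. Also $\Re L>1$, and
$L(\lambda)\to\infty$ as $\lambda\to+\infty$. For $2^j\le|u|<2^{j+1}$ we have
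\[
\Re W(u)>8\eps_j2^j,\qquad|L(u)|\le3+\#\{i:j_i\le j\}\le3+j .
\]
Take the $j_i$ so sparse that here $|L(u)|\le m_j$ for all large $j$.

Let $A$ be large. On $\{\Re u>A\}$ we have $|u|/2\le|W|\le2|u|$ and $\Re W'>0$,
so $W$ is univalent there. Define
\[
U(u)=W(u+A),\qquad N(u)=L(u+A)/\sqrt{u+A}.
\]
Then (a) holds. Property (b) follows from the Schwarz--Pick Lemma, since the
numerator and the denominator of $N$ map $\Pi$ into $\Pi$. If $(u,v)\in\Sg$
and $2^j\le|u+A|<2^{j+1}$, then $z=\Psi(u,v)$ satisfies
\[
\|z-\tau\|\le8|L(u+A)|\,2^{-j}\le8m_j2^{-j},\qquad
\Re(1-z_1)>\eps_j2^{-j}.
\]
Hence $\Psi(\Sg)\subset D\subset\Omega$ when $A$ is large enough.

\textit{Step 2. Self-mappings.} Let $f=I-F$, let $\eta'<\eta$, and choose any
points $a_k\in B_k(\eta')$. Put
\[
\lambda_k=\frac2{\delta_k},\qquad\ell_k=\frac{\rho_k}{\delta_kN(\lambda_k)} .
\]
In both theorems $\ell_k\ge1$ for large $k$, and $\ell_k^2/\lambda_k\to0$.

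In the coordinates $x=((1-z_1)/\delta_k,\tilde z/\rho_k)$, the set $B_k(\eta)$
is the fixed box $|x_1-1|<\eta$, $\|\tilde x\|<\eta$, and $F$ moves its points
by $O(\delta_k^2)$. In the same coordinates
\[
\Psi_k(u,v)=\frac{\lambda_k}{U(\lambda_ku)}
\left(1,\ \frac{N(\lambda_ku)}{N(\lambda_k)}\,v\right).
\]
The first coordinate tends to $1/u$ locally uniformly on $\Pi$. Together with
(b) and $\ell_k^2/\lambda_k\to0$, this shows that for large $k$ the inverse of
$\Psi_k$ is defined on a slightly larger fixed box. Its values lie in a fixed
bounded set on which $\Re u$ has a positive lower bound. By Cauchy's
estimates, $\Psi_k$ and $\Psi_k^{-1}$ are Lipschitz on these sets, uniformly
in $k$.

It follows that (\ref{setting}) holds about the points
$b_k=\Psi_k^{-1}(a_k)=(\alpha_k,w_k)$. The numbers $|\alpha_k|$ stay in a
compact subset of $(0,\infty)$. Replacing $\lambda_k$ by $\lambda_k|\alpha_k|$
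and adjusting $R$ and $M$, we may assume that $|\alpha_k|=1$.

By Lemma~\ref{start}, $c_*>0$. Define
\[
\mu=\frac1{8c_*^2},
\]
a number that does not depend on the boxes. If $c_*=\infty$, then $F=I$ by
Lemma~\ref{schwarz}, and all assertions hold with $\mu=0$. Otherwise
Lemma~\ref{schwarz} with $c=c_*$ gives (iii). In the case of
Theorem~\ref{main} it also gives (ii), by (\ref{cayley}).

It remains to identify $\mu$. Write $z=a_k$, and let $u_k$ and $u_k^+$ be the
first coordinates of $\Psi^{-1}(z)$ and $\Psi^{-1}(F(z))$. By (\ref{embed}),
\[
U(u_k)=\frac2{1-z_1},\qquad
U(u_k^+)-U(u_k)=\frac{-2f_1(z)}{(1-z_1)(1-z_1+f_1(z))}.
\]
Using (a), we obtain
\[
\alpha_kq_k(b_k)=u_k(u_k^+-u_k)=(4+o(1))\frac{f_1(z)}{(z_1-1)^3}.
\]
The left side tends to $4\mu$ by Lemma~\ref{zer}. Since the points $a_k$ were
arbitrary, (i) follows.

\textit{Step 3. Generators.} Let $f\in\G(\Omega)$, $t>0$ and
$\eta'<\eta''<\eta$. In the coordinates $x$ the vector field is
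$O(\delta_k^2)$ on the box. So for large $k$ a trajectory starting in
$B_k(\eta'')$ moves by $O(\delta_k^2)$ in these coordinates during the time
$t$. By Cauchy's estimates, $f_1$ changes along it by $O(\delta_k^5)$.

Hence $I-F_t=\int_0^tf\circ F_s\,ds$ is cubically bounded on the boxes
$B_k(\eta'')$, and its first component there is $tf_1+O(\delta_k^5)$. Step 2
now gives (i) for $f$, with $\mu(I-F_t)=t\mu(f)$. To get the remaining
assertions, divide the estimates for $F_t$ by $t$ and let $t\to0$.
$\blacksquare$\medskip

\textbf{Proof of Corollary \ref{five}.} Take any positive sequence
$\delta_k\to0$. Let $\eps_k$ be the supremum of $\delta_k^{-5/2}\|\tilde f\|$
over $\Gamma\cap\{|1-z_1|<2\delta_k\}$, so that $\eps_k\to0$. Put
$\rho_k=\max(\delta_k,\eps_k\delta_k^{1/2})$. On $B_k(1/4)$ we have
$|1-z_1|<\frac54\delta_k$ and $1-\|z\|^2\ge(\frac32-o(1))\delta_k$. So these
boxes eventually lie in $\Gamma$, and $f$ is cubically bounded on them. Apply
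Theorem~\ref{main}. $\blacksquare$\medskip

\textbf{Proof of Theorem \ref{lft}.} If (ii) holds, Theorem~\ref{main} applies
to $f-g$, and $\mu(f-g)=\mu$. This proves the last assertion, and shows that
(ii) and (iii) together are equivalent to $f=g$.

A continuous semigroup of LFT's is the restriction of a one-parameter subgroup
of the projective group $PGL(n+1,\C)$. The Lie algebra of this group consists
of the vector fields $a+Az+\langle z,b\rangle z$. So $f$ generates LFT's if
and only if it has this form, that is, if and only if $f=g$ and (i) holds.
$\blacksquare$\medskip

\textbf{Proof of Corollary \ref{maps}.} Necessity is clear. If
$F(\Omega)\subset G(\Omega)$, then $G^{-1}\circ F$ is a self-mapping of
$\Omega$, and in the cone
\[
z-G^{-1}(F(z))=(dG_\tau)^{-1}(G(z)-F(z))+o(\|z-\tau\|^3).
\]
By Theorem~\ref{main}, the lower limit in the statement equals
$\mu(I-G^{-1}\circ F)$. This number is nonnegative and vanishes only if $F=G$.
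$\blacksquare$\medskip

We close with a case that our arguments leave open. In a cone,
Theorem~\ref{main} needs tangential order $3$. Corollary~\ref{five} lowers
this to the optimal order $5/2$, but on a wider region.\medskip

\textbf{Question.} Suppose that $f=I-F$ or $f\in\G(\Omega)$, and that
$f_1=o(\|z-\tau\|^3)$ and $\tilde f=o(\|z-\tau\|^{5/2})$ in a single cone. Must
$f$ vanish identically?

\end{document}
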